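\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dif}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
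\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Kh}{Kh}

\title{A Frobenius map for Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colored $\gl_{pN}$ link homology at a prime root of unity, defined by the Shumakovitch--Wang differential, is determined for all links. For every fixed prime $p$, it detects the unknot.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The problem of categorifying quantum invariants at a root of unity goes back to Crane and Frenkel \cite{CF}. Khovanov \cite{Kh} proposed to work in characteristic $p$, and to equip the usual categorifications with an operator $\dif$ such that $\dif^p=0$. Discarding the Jordan blocks of size $p$ then lifts the relation $1+q^2+\dots+q^{2p-2}=0$.

Several link homologies of this kind have since been constructed, by Qi and Sussan \cite{QS} and by Qi, Robert, Sussan and Wagner \cite{QRSW2,QRSW3}. The simplest such operator acts on the $\gl_M$ Khovanov--Rozansky complex \cite{KR,Wu} when $p$ divides $M$. It is the infinitesimal translation $\dif=\sum_i \dif/\dif x_i$. It was found by Shumakovitch \cite{Sh} for $M=2$ and by Wang \cite{Wa} in general, and it is, up to sign, the lowering operator of the $\mathfrak{sl}_2$-action in \cite{QRSW1,QRSW2}.

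These constructions leave open how much topology survives the passage to a root of unity. In particular, can a categorification at one fixed root of unity detect the unknot, as Khovanov homology does \cite{KM}? We know of no earlier result in this direction, nor of a printed conjecture about the answer. The arguments of Shumakovitch and Wang show that, for uncolored links and the translation operator, nothing survives at all.

In this paper we determine what survives for all exterior power colors. Let $M=pN$. If some color is prime to $p$, the answer is again zero. Otherwise the link is $pL$, obtained from a colored link $L$ by multiplying its colors by $p$, and Theorem \ref{thm-main} gives an isomorphism
\[
C_{pN}(pL)\;\cong\;\bigoplus_{h,j}t^h q^{p^2j}\,\mH_N^{h,j}(L)
\]
in the stable category of $p$-complexes. On the right is the ordinary $\gl_N$ homology of $L$, with $\dif=0$. Thus the $\gl_{2p}$ theory with color $p$ detects the unknot (Corollary \ref{cor-unknot}), although its Euler characteristic is the same for all knots up to a unit.

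The paper is organized as follows.

Section \ref{sec-complexes} is about Tate cohomology of complexes of $p$-complexes. Its main point is Lemma \ref{lem-exterior}, which reads off the first nonzero differential of the Tate spectral sequence from an action of an exterior algebra.

In Section \ref{sec-foams} we recall the foam construction of link homology. We rewrite the Robert--Wagner evaluation \cite{RW} as a product of local weights, so that state spaces become lattices of functions on colorings. The operator $\dif$ and the exterior algebra are both visible in this model.

Section \ref{sec-frobenius} contains the proof of the Theorem, which consists of two inequalities. The upper bound (Proposition \ref{prop-upper}) comes from multiplying all labels of webs and foams by $p$. On decorations we use the substitution $e_k\mapsto e_{pk}^p$, introduced by Qi \cite{Qi} for categorified quantum $\mathfrak{sl}_2$ with a different differential. The lower bound (Proposition \ref{prop-lower}) comes from deforming $\dif$ to an action of $\Z/p$. There we prove a cyclically equivariant form of the tensor product decomposition of Rose and Wedrich \cite{RoW}.

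Finally, we point out the limits of the result (see also Remark \ref{rmk-raising}). It concerns the lowering operator. It makes no claim about the raising operator used in \cite{QS,QRSW3}, nor about invariants of $3$-manifolds.

\section{Complexes of \texorpdfstring{$p$}{p}-complexes}\label{sec-complexes}

This Section collects the homological algebra needed later.

\paragraph{Conventions.} The ground field $\Bbbk$ has characteristic $p>0$, and $p=2$ is allowed. Polynomial variables have degree two, and $e_k$ is the $k$th elementary symmetric polynomial. The shift $q$ raises the internal degree by one, and $t$ raises the cohomological degree by one.

\subsection{Tate cohomology}

\paragraph{The stable category.} A \emph{$p$-complex} is a finite-dimensional graded module over $\Bbbk[\dif]/(\dif^p)$, where $\deg\dif=-2$. The operator $\dif$ acts on tensor products by the Leibniz rule. A $p$-complex is \emph{contractible} if it is a free module, and such modules form a tensor ideal. We call it \emph{split} if it is the sum of a contractible $p$-complex and one with $\dif=0$.

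The stable category $\cS$ is the quotient by the contractible objects. By Rickard's theorem \cite{Ri}, it is also the quotient of the bounded derived category by the perfect complexes. Hence a bounded complex $X$ of $p$-complexes defines an object of $\cS$. This object is a sum of Jordan blocks of size less than $p$. We write $b(X)$ for their number.

\begin{defn}
Form the double complex with $X^k$ in position $(k,l)$ for every $l\in\Z$. The vertical map is $\dif$ for even $l$ and $\dif^{p-1}$ for odd $l$. Its total cohomology is the \emph{Tate cohomology} $\T(X)=\bigoplus_n\T^n(X)$.
\end{defn}

For a single $p$-complex, $\T^0(V)=\ker\dif/\operatorname{im}\dif^{p-1}$. In general,
\[
\T^n(X)=\bigoplus_j\Hom_{\cS}(t^nq^j\Bbbk,X),\qquad \dim\T^n(X)=b(X)\quad\text{for all }n.
\]
Therefore $\T(X)$ is a module over $\T(\Bbbk)$, and $\T$ detects isomorphisms in $\cS$. Filtering by $k$ gives a spectral sequence of $\T(\Bbbk)$-modules
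\begin{equation}\label{eqn-ss}
E_1^{k,l}=\T^l(X^k)\Longrightarrow \T^{k+l}(X).
\end{equation}

We also use $\T$ and $b$ without the internal grading. They then apply to complexes of representations of $\Z/p=\langle g\rangle$, with $\dif=g-1$.

\paragraph{Two standard facts.} The following statements are well known.

\begin{lem}\label{lem-standard}
\begin{enumerate}
\item[(i)] If a $p$-complex $V$ has an operator $y$ such that $[\dif,y]$ is a nonzero scalar, then $V$ is contractible.
\item[(ii)] Let $X$ be a finite-dimensional complex of vector spaces, and let $\Z/p$ rotate the factors of $X^{\otimes p}$, with the Koszul signs. Then $b(X^{\otimes p})=\dim \mH(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the operator $\sum_i\dif^iy^{p-1}\dif^{p-1-i}=(\operatorname{ad}\dif)^{p-1}(y^{p-1})$ is a nonzero scalar. Applying it to $\ker\dif$ shows that $\T^0(V)=0$.

In (ii), a quasi-isomorphism $\mH(X)\to X$ gives an equivariant one on $p$th tensor powers. Choose a homogeneous basis of $\mH(X)$. Then $\mH(X)^{\otimes p}$ is the sum of a free module and the trivial modules spanned by the $p$th powers of the basis vectors.
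\end{proof}

\subsection{Exterior powers}

\paragraph{Grassmannians.} Let $J$ be a Jordan block of size $p$. For $0<j<p$, the exterior power $\Lambda^jJ$ is a summand of $J^{\otimes j}$, and so it is contractible. The powers $\Lambda^0J$ and $\Lambda^pJ$ are one-dimensional.

Let $V_{a,b}$ be the space of symmetric polynomials in $x_1,\dots,x_a$ in which each variable has exponent at most $b$. It is a $p$-complex under $\sum_i\dif/\dif x_i$. The next Lemma is the counterpart for this operator of Qi's computation \cite{Qi} for $\sum_i x_i^2\,\dif/\dif x_i$.

\begin{lem}\label{lem-grass}
Suppose $a+b=pm$. If $p\nmid a$, then $V_{a,b}$ is contractible. If $p\mid a$, then $V_{a,b}$ is split and $b(V_{a,b})=\binom{m}{a/p}$.
\end{lem}
\begin{proof}
The Vandermonde determinant is killed by $\dif$. Multiplication by it identifies $V_{a,b}$ with $\Lambda^aP$, where $P$ is the span of $1,x,\dots,x^{pm-1}$. Forgetting degrees, $P\cong J^{\oplus m}$. Thus $\Lambda^aP$ is the sum of the products $\Lambda^{j_1}J\otimes\dots\otimes\Lambda^{j_m}J$ with $\sum j_i=a$. Such a product is contractible unless every $j_i$ is $0$ or $p$.
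\end{proof}

\paragraph{The first differential.} We now identify the differential $d_p$ in \eqref{eqn-ss} under hypotheses which link complexes will satisfy.

\begin{lem}\label{lem-exterior}
Let $X$ be a bounded complex of split $p$-complexes, with $X^k$ contractible whenever $p\nmid k$. Suppose that $X$ carries operators $\chi_0,\dots,\chi_{p-1}$, where $\chi_m$ has cohomological degree $1$ and internal degree $2m$. Suppose that $\chi_0$ is the differential, and that
\begin{equation}\label{eqn-exterior}
\chi_m^2=0,\qquad \chi_m\chi_n=-\chi_n\chi_m,\qquad [\dif,\chi_m]=m\chi_{m-1}.
\end{equation}
Then $\omega=\chi_0\cdots\chi_{p-1}$ makes the spaces $Y^h=\T^0(X^{ph})$ into a complex, and
\[
b(X)\leq\dim\mH(Y).
\]
If equality holds, then $X\cong\bigoplus_h t^hq^{-p(p-1)h}\,\mH^h(Y)$ in $\cS$.
\end{lem}
\begin{proof}
By \eqref{eqn-exterior}, $\omega$ commutes with $\dif$ and has square zero.

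Let $\Lambda$ be the exterior algebra on the symbols $\chi_m$, with $\dif$ acting as the derivation $\chi_m\mapsto m\chi_{m-1}$. Left multiplication by $\chi_0$ makes $\Lambda$ an acyclic complex of $p$-complexes. Since $\Lambda^1$ is a Jordan block of size $p$, all terms are contractible except $\Lambda^0=\Bbbk$ and $\Lambda^p=q^{p(p-1)}\Bbbk$. It follows that
\begin{equation}\label{eqn-period}
t^{p-1}\Bbbk\cong q^{-p(p-1)}\Bbbk\quad\text{in }\cS.
\end{equation}

For a $p$-complex $V$, the spectral sequence of $\Lambda\otimes V$ has two nonzero columns and converges to zero. Its differential $d_p$ is therefore an isomorphism $u_V:\T^l(V)\to\T^{l+1-p}(V)$, natural in $V$. If $V$ is split, then $\T(V)=\T^0(V)\otimes\T(\Bbbk)$, and naturality gives $u_V=1\otimes u_\Bbbk$.

In the spectral sequence of $X$ we have $E_1=E_p=Y\otimes\T(\Bbbk)$. Place $\Lambda\otimes X^{ph}$ in degrees $ph,\dots,ph+p$. The action map $\Lambda\otimes X^{ph}\to X$ is a chain map commuting with $\dif$. It is the identity in the lowest degree and $\omega$ in the highest. Comparing spectral sequences gives $d_p=\pm\,\omega\otimes u_\Bbbk$. Hence
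\[
E_{p+1}=\mH(Y)\otimes\T(\Bbbk),
\]
which proves the inequality.

If equality holds, then $E_{p+1}=E_\infty$. So $\T(X)$ is a free $\T(\Bbbk)$-module on homogeneous lifts of a basis of $\mH(Y)$. These lifts define a morphism $\bigoplus_h t^{ph}\mH^h(Y)\to X$ in $\cS$, which induces an isomorphism on $\T$. Now apply \eqref{eqn-period}.
\end{proof}

\section{Foams with a \texorpdfstring{$p$}{p}-differential}\label{sec-foams}

In this Section we recall the foam construction of $\gl_M$ homology and put it in a form adapted to $\dif$. Write
\[
\KK=\Bbbk(X_1,\dots,X_M),\qquad R=\Bbbk[X_1,\dots,X_M]^{S_M},
\]
and let $R_+\subset R$ be the ideal of elements without constant term.

\subsection{State spaces}

\paragraph{Webs and foams.} Our webs are trivalent graphs in $\mathbb{R}\times[0,1]$ whose edges run upward and carry labels that add up at the vertices. An edge labeled $0$ is erased, and a web with a label outside $\{0,\dots,M\}$ is zero. The identity web on a sequence of labels $\mu=(\mu_1,\dots,\mu_m)$ is denoted $1_\mu$.

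We work in the $R$-linear foam category defined by the Robert--Wagner evaluation \cite{RW,ETW}. Foams lie in $\mathbb{R}\times[0,1]^2$, and the last coordinate is called time. A foam is \emph{progressive} if it is a composite of the following elementary foams:
\begin{itemize}
\item an isotopy through upward webs, or the reassociation of two adjacent merges or splits, of degree $0$;
\item the zip of two parallel edges labeled $a$ and $b$, or the unzip, of degree $ab$;
\item the creation or removal of a digon with sides $a$ and $b$, of degree $-ab$;
\item the decoration of an edge labeled $a$ by a symmetric polynomial in $a$ variables.
\end{itemize}
A \emph{coloring} assigns to each edge or facet labeled $a$ a set of $a$ \emph{pigments} from $\{1,\dots,M\}$. At a vertex or seam, the largest set must be the disjoint union of the other two. For a web $\Gamma$ from $\mu$ to $\mu$, let $\Col_M(\Gamma)$ be the set of colorings that agree at the top and the bottom.

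\paragraph{Ladders.} A \emph{ladder} is a composite of rungs $\sE_i^{(a)}$ and $\sF_i^{(a)}$. The first carries the label $a$ from upright $i+1$ to upright $i$, and the second carries it the other way. We use the following results. Parts (i) and (ii) are from \cite{RW}. The others are relations of the categorified quantum group and its thick calculus, transported to foams in \cite{QR} (see also \cite{RW,ETW}). In particular, (v) is Sto\v{s}i\'c's formula \cite[Theorem 5.6]{KLMS}.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item[(i)] For a web $\Gamma$ from $\mu$ to $\mu$, the module $\Hom(1_\mu,\Gamma)$ is the state space of the closure of $\Gamma$. It is free of rank $|\Col_M(\Gamma)|$. Composition, followed by evaluation of the closure, pairs it perfectly with $\Hom(\Gamma,1_\mu)$.
\item[(ii)] Decorating the identity gives an isomorphism $R\otimes\bigotimes_s V_{\mu_s,M-\mu_s}\cong\End(1_\mu)$.
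\item[(iii)] The rungs $\sE_i^{(a)}$ and $\sF_i^{(a)}$ are biadjoint. Up to sign, the units and counits are undecorated progressive foams.
\item[(iv)] For $i\neq j$, the webs $\sE_i^{(a)}\sF_j^{(b)}$ and $\sF_j^{(b)}\sE_i^{(a)}$ are isomorphic through undecorated progressive foams.
\item[(v)] If $n=\mu_i-\mu_{i+1}+a-b\geq0$, then there is an isomorphism
\[
\bigoplus_{j=0}^{\min(a,b,n)}V_{j,n-j}\otimes\sF_i^{(b-j)}\sE_i^{(a-j)}1_\mu\lra\sE_i^{(a)}\sF_i^{(b)}1_\mu .
\]
On the $j$th summand it is given by a fixed undecorated progressive foam, with the element of $V_{j,n-j}$ placed on one facet labeled $j$. The inverse is a combination of progressive foams. If $n\leq0$, the same holds with $(\sE,a)$ and $(\sF,b)$ exchanged and $n$ replaced by $-n$.
\end{enumerate}
\end{thm}

We will twice argue by the following induction, a form of the annular evaluation algorithm of Queffelec and Rose \cite{QR2}. The \emph{size} of a ladder is the sum of the labels of its rungs.

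\begin{lem}\label{lem-induction}
Consider a property of ladders whose top and bottom labels agree. It holds for all such ladders, provided that:
\begin{enumerate}
\item[(a)] it holds for zero ladders and for every $1_\mu$;
\item[(b)] it holds for $\Gamma\Gamma'$ whenever it holds for $\Gamma'\Gamma$;
\item[(c)] it holds for $\Gamma\sE_i^{(a)}\sF_j^{(b)}\Gamma'1_\mu$ whenever it holds for $\Gamma\sF_j^{(b)}\sE_i^{(a)}\Gamma'1_\mu$ and for all ladders on $\mu$ of smaller size.
\end{enumerate}
\end{lem}
\begin{proof}
Induct first on $\sum_s s\mu_s$, then on the size, and then on the number of pairs in which an $\sE$ is written to the left of an $\sF$. By (c), we may assume that the ladder is $\Gamma\Gamma'1_\mu$, where $\Gamma$ consists of $\sF$'s and $\Gamma'$ of $\sE$'s. If it is neither zero nor $1_\mu$, then $\Gamma'$ ends at a sequence $\nu$ with $\sum_s s\nu_s<\sum_s s\mu_s$. Now use (b).
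\end{proof}

\begin{cor}\label{cor-span}
For a ladder $\Gamma$ from $\mu$ to $\mu$, progressive foams span $\Hom(1_\mu,\Gamma)$ and $\Hom(\Gamma,1_\mu)$.
\end{cor}
\begin{proof}
For the first space, conditions (a), (b) and (c) follow from parts (ii), (iii) and (iv)--(v) of Theorem \ref{thm-known}, respectively. For the second, reverse time.
\end{proof}

\subsection{A local evaluation formula}

For sets of pigments $A$ and $B$, put $\Res(A,B)=\prod_{i\in A,\,j\in B}(X_i-X_j)$.

\begin{defn}
Let $c$ be a coloring of a progressive foam $G$. Its \emph{weight} $w(G,c)$ is the product of the following factors:
\begin{itemize}
\item $\Res(A,B)$ for each zip, and $\Res(A,B)^{-1}$ for each digon removal, where $A$ colors the left edge and $B$ the right edge;
\item for each decoration, its value on the variables $X_i$ given by the pigments of its facet.
\end{itemize}
\end{defn}

Let $G:\Gamma\to\Gamma'$ be a progressive foam between webs from $\mu$ to $\mu$. It defines an operator on $\KK$-valued functions,
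\[
G:\KK^{\Col_M(\Gamma)}\lra\KK^{\Col_M(\Gamma')},\qquad (Gf)(c')=\sum_{c|_{\Gamma'}=c'}w(G,c)\,f(c|_\Gamma).
\]
This is compatible with composition. For a function on $\Col_M(1_\mu)$, set
\[
\tr_M f=\sum_{(A_1,\dots,A_m)}\frac{f(A_1,\dots,A_m)}{\prod_s\Res(A_s,A_s^c)},
\]
where $A^c$ is the complement of $A$. Let $\mathbf 1$ be the constant function. The next proof counts critical points in the manner of \cite{QRSW1}.

\begin{lem}\label{lem-local}
The closure of a progressive foam $G:1_\mu\to1_\mu$ evaluates to $\pm\tr_M(G\mathbf 1)$. The sign depends only on $\mu$.
\end{lem}
\begin{proof}
Fix a coloring $c$. Let $\Sigma_i$ be the closed surface carrying the pigment $i$, and let $\Sigma_{ij}$ be the surface carrying exactly one of $i$ and $j$. By definition \cite{RW}, the contribution of $c$ is the product of the decorations and
\[
(-1)^{\sum_i i\chi(\Sigma_i)/2}\prod_{i<j}(-1)^{\theta_{ij}}(X_i-X_j)^{-\chi(\Sigma_{ij})/2}.
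\]
Along each boundary circle of $\Sigma_i\cap\Sigma_j$, the two pigments separate and one of them goes to the left. With the plane suitably oriented, $\theta_{ij}$ counts the circles along which this pigment is $j$.

The closure of the identity foam, colored by $(A_1,\dots,A_m)$, is a union of spheres. It contributes $\prod_s(-1)^{\mu_s(\mu_s+1)/2}\Res(A_s,A_s^c)^{-1}$. We must show that the contribution of $(G,c)$ is $w(G,c)$ times that of the identity with the same boundary coloring.

The part of $G$ carrying $i$ is a trivial covering of the square $[0,1]^2$. So $\chi(\Sigma_i)$ is the same as for the identity. Also
\[
\chi(\Sigma_{ij})=\chi(\Sigma_i)+\chi(\Sigma_j)-2\chi(\Sigma_i\cap\Sigma_j).
\]
Call a zip or a digon removal \emph{special} if one of $i,j$ lies in $A$ and the other in $B$. Filter $\Sigma_i\cap\Sigma_j$ by time. A special zip adds a $0$-cell, a special digon removal adds a $1$-cell, and the other elementary foams preserve the homotopy type. This gives the power of $X_i-X_j$ that occurs in $w(G,c)$.

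It remains to compare signs. A boundary circle of $\Sigma_i\cap\Sigma_j$ lies on one sheet of the covering, so it projects to a simple closed curve in the square. The special moves on it are the points at which the normal into $\Sigma_i\cap\Sigma_j$ points forward in time. The Gauss map has degree $\pm1$, so the number of these points is odd. Each contributes $(X_j-X_i)^{\pm1}$ to $w(G,c)$ if $j$ is on the left, and $(X_i-X_j)^{\pm1}$ otherwise. The resulting sign is $(-1)^{\theta_{ij}}$.
\end{proof}

\begin{defn}
Let $\cF_M(\Gamma)\subset\KK^{\Col_M(\Gamma)}$ be the $R$-span of the functions $G\mathbf 1$, for progressive foams $G:1_\mu\to\Gamma$. Give $G\mathbf 1$ the degree $\deg G-\sum_s\mu_s(M-\mu_s)$. Set
\[
\bF_M(\Gamma)=\cF_M(\Gamma)/R_+\cF_M(\Gamma).
\]
\end{defn}

Let $\Gamma$ be a ladder. By Corollary \ref{cor-span} and Lemma \ref{lem-local}, the pairing of Theorem \ref{thm-known}(i) factors through $\KK^{\Col_M(\Gamma)}$. Its rank equals the dimension of that space. Hence $\cF_M(\Gamma)$ is the state space, and an $R$-basis of it is a $\KK$-basis of $\KK^{\Col_M(\Gamma)}$. Moreover, the functionals $\tr_M\circ\, G$, for progressive $G:\Gamma\to1_\mu$, span the dual lattice.

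\subsection{The link complex}

\paragraph{The differential $\dif$.} Let $\dif=\sum_i\dif/\dif X_i$ act on the values of functions. Then $\dif^p=0$. Since $\dif$ kills the differences $X_i-X_j$, it commutes with $\tr_M$ and with undecorated foams. It acts on decorations by the Leibniz rule, and so it preserves $\cF_M(\Gamma)$.

In $R$ we have $\dif e_k=(M-k+1)e_{k-1}$. Thus $\dif$ preserves $R_+$ when $p\mid M$, and in that case $\bF_M(\Gamma)$ is a $p$-complex.

\begin{lem}\label{lem-acyclic}
Suppose $p\mid M$. If $\Gamma$ has an edge whose label $a$ is prime to $p$, then $\bF_M(\Gamma)$ is contractible.
\end{lem}
\begin{proof}
The decoration $e_1$ on that edge satisfies $[\dif,e_1]=a$. Apply Lemma \ref{lem-standard}(i).
\end{proof}

This is the argument of \cite{Sh,Wa}.

\paragraph{Crossings.} The resolutions of a crossing with bottom labels $(a,b)$ are the ladders
\[
W_s=\sF^{(a-s)}\sE^{(b-s)}1_{(a,b)},\qquad 0\leq s\leq\min(a,b).
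\]
In a coloring of $W_s$, write $A$ for the bottom left edge, $K$ for the lower rung, $K'$ for the upper rung and $S$ for the middle right edge. The middle left edge then carries $A\sqcup K$, and $|S|=s$.

Define a foam $D_j^+:W_s\to W_{s-j}$ as follows. Create a digon with sides $(j,s-j)$ on the middle right edge. Zip its left side to the middle left edge, reassociate, and remove the two digons that appear on the rungs. Let $D_j^-:W_s\to W_{s+j}$ be the same kind of foam with time reversed. A coloring of either foam moves a set $T$ of $j$ pigments between the two middle edges. In terms of the coloring of the source, the weights are
\begin{equation}\label{eqn-weights}
w(D_j^+)=\frac{\Res(A\sqcup K,T)}{\Res(K,T)\Res(K',T)}=\frac{\Res(A,T)}{\Res(K',T)},\qquad w(D_j^-)=\frac1{\Res(T,S)}.
\end{equation}

Let $\chi_m^\pm$ be $D_1^\pm$, with the facet carrying $T$ decorated by $x^m$. These maps and their anticommutation appear in \cite{HRW}.

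\begin{lem}\label{lem-chi}
For either sign, the operators $\chi_m^\pm$ satisfy \eqref{eqn-exterior}. The product $\chi_0^\pm\cdots\chi_{p-1}^\pm$ equals $D_p^\pm$, up to a sign independent of $s$.
\end{lem}
\begin{proof}
The relation with $\dif$ is the Leibniz rule. Now move the pigments $i_1,\dots,i_j$ of $T$ one at a time. By \eqref{eqn-weights}, the product of the weights is
\[
\pm\, w(D_j^\pm)\prod_{u<v}(X_{i_u}-X_{i_v})^{-1},
\]
with a sign depending only on $j$ and on the type of move. Sum over the orderings of $T$. We find that $\chi^\pm_{m_j}\cdots\chi^\pm_{m_1}$ is $\pm D_j^\pm$, decorated by $\det(x_u^{m_v})/\prod_{u<v}(x_u-x_v)$. This expression is alternating in the $m_v$, and is $\pm1$ when they are $0,\dots,j-1$.
\end{proof}

\begin{defn}
Present a colored link $L$ as the closure of a braid. At a positive crossing, place $W_s$ in cohomological degree $-s$, with differential $\chi_0^+$. At a negative crossing, place it in degree $s$, with differential $\chi_0^-$. A choice of $s$ at every crossing gives a ladder $\Gamma$ of total degree $h(\Gamma)$. Set
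\[
C_M(L)=\bigoplus_\Gamma t^{h(\Gamma)}q^{-h(\Gamma)}\,\bF_M(\Gamma).
\]
The differential is the sum of those at the crossings, with the Koszul signs.
\end{defn}

The homology $\mH_M(L)$ is the colored Khovanov--Rozansky homology over $\Bbbk$ \cite{QR,ETW}, up to an overall shift and the choice of a mirror convention. We suppress the shift. When $p\mid M$, the complex $C_M(L)$ is a complex of $p$-complexes. Its image in $\cS$ is the homology of $L$ at a root of unity.

\section{Thickening and the Frobenius map}\label{sec-frobenius}

From now on $M=pN$. We index the pigments by pairs $(i,r)$, with $1\leq i\leq N$ and $r\in\Z/p$. Let $\sigma$ be the permutation $(i,r)\mapsto(i,r+1)$. It acts on colorings.

\subsection{Thick webs}

\begin{defn}
For a $\gl_N$ web $\Gamma$, let $p\Gamma$ be the $\gl_M$ web obtained by multiplying all labels by $p$. For a progressive foam $G$, define $\Theta G$ in the same way, and apply to its decorations the $\Bbbk$-algebra map $e_k\mapsto e_{pk}^p$ of \cite{Qi}.
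\end{defn}

The operation $\Theta$ respects composition and multiplies degrees by $p^2$. Each $\Theta G$ commutes with $\dif$. At this stage $\Theta$ is defined only on formal combinations of foams.

\begin{lem}\label{lem-trace}
For a progressive foam $G:1_\mu\to1_\mu$, the polynomials $\tr_M((\Theta G)\mathbf 1)$ and $\tr_N(G\mathbf 1)$ have the same constant term.
\end{lem}
\begin{proof}
Let $\tau$ be a new variable. Define $\widetilde G$ like $\Theta G$, but using the substitution
\[
e_k\longmapsto\prod_{r\in\Z/p}e_{pk}(x_1+r\tau,x_2+r\tau,\dots).
\]
At $\tau=0$ we recover $\Theta G$. The polynomial $\tr_M(\widetilde G\mathbf 1)$ is a sum over colorings, and each summand is unchanged when $\tau$ is added to all the variables $X_{i,r}$.

Specialize $X_{i,r}=Y_i+r\tau$. No denominator vanishes. The summands for $c$ and $\sigma c$ are now equal, so the free orbits of $\sigma$ contribute zero. A fixed coloring has the form $c\times\Z/p$, for a coloring $c$ of $G$.

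Put $Z_i=Y_i^p-\tau^{p-1}Y_i$ and $z_i=Z_i^p$. For $i\neq j$, and an auxiliary variable $v$, we have
\[
\prod_{r,r'}(X_{i,r}-X_{j,r'})=z_i-z_j,\qquad \prod_r(1+vX_{i,r})=1-\tau^{p-1}v^{p-1}+Z_iv^p .
\]
By the first identity, each resultant for $c\times\Z/p$ is the corresponding resultant for $c$ in the variables $z_i$. By the second, the decoration replacing $e_k$ becomes a symmetric polynomial in the $z_i$ of its facet. This polynomial has coefficients in $\Bbbk[\tau]$ and reduces to $e_k$ at $\tau=0$.

Thus $\tr_M(\widetilde G\mathbf 1)=\tr_N(G'\mathbf 1)(z_1,\dots,z_N)$, where $G'$ is a combination of foams over $\Bbbk[\tau]$ that reduces to $G$. Both sides are polynomials in $Y$ and $\tau$. Set all these variables to zero.
\end{proof}

\begin{prop}\label{prop-webs}
Let $\Gamma$ be a $\gl_N$ ladder from $\mu$ to $\mu$. Then $\bF_M(p\Gamma)$ is split, and $\Theta$ induces an isomorphism
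\[
\bF_N(\Gamma)\lra\T^0\bigl(\bF_M(p\Gamma)\bigr).
\]
It multiplies degrees by $p^2$, and intertwines $G$ with $\Theta G$ for progressive foams $G$ between ladders.
\end{prop}
\begin{proof}
Let $[V]$ be the class of an ungraded $p$-complex in the free abelian group on the Jordan blocks of sizes $1,\dots,p-1$. We first prove, by Lemma \ref{lem-induction}, that
\begin{equation}\label{eqn-class}
[\bF_M(p\Gamma)]=\dim\bF_N(\Gamma)\cdot[\Bbbk].
\end{equation}
The isomorphisms of state spaces given by Theorem \ref{thm-known}(ii)--(v) all commute with $\dif$, by the Leibniz rule. Condition (a) follows from (ii) and Lemma \ref{lem-grass}. Condition (b) follows from (iii), and condition (c) for $i\neq j$ from (iv).

For $i=j$, apply (v) to $p\Gamma$. The multiplicity spaces are $V_{k,\,p|n|-k}$. By Lemma \ref{lem-grass}, the summands with $p\nmid k$ are contractible, and the one with $k=pk'$ counts with multiplicity $\binom{|n|}{k'}$. So the left sides of \eqref{eqn-class} satisfy the same linear relation that (v) imposes on the right sides. In this relation, the two ladders of the original size have coefficient $\pm1$. This proves \eqref{eqn-class}, and in particular $\bF_M(p\Gamma)$ is split.

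Let $U$ be the space of formal $\Bbbk$-combinations of progressive foams $1_\mu\to\Gamma$. We have a surjection $\pi:U\to\bF_N(\Gamma)$ and a map $\Theta:U\to\T^0(\bF_M(p\Gamma))$. Suppose that $\Theta u=0$. For progressive $G:\Gamma\to1_\mu$, the functional
\[
\tr_M\circ\,\Theta G:\bF_M(p\Gamma)\lra\Bbbk
\]
kills the image of $\dif$, so it vanishes on $\Theta u$. By Lemma \ref{lem-trace}, $\tr_N\circ\, G$ vanishes on $\pi u$. The pairing is perfect, so $\pi u=0$.

Thus $\ker\Theta\subset\ker\pi$. By \eqref{eqn-class}, the two targets have the same dimension. Hence the kernels are equal and $\Theta$ is surjective. The last assertions follow from the definition of $\Theta$.
\end{proof}

\begin{prop}\label{prop-upper}
We have $b(C_M(pL))\leq\dim\mH_N(L)$. If equality holds, then
\[
C_M(pL)\cong\bigoplus_{h,j}t^hq^{p^2j}\,\mH_N^{h,j}(L)\quad\text{in }\cS,
\]
where each $\mH_N^{h,j}(L)$ is regarded as a multiplicity space.
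\end{prop}
\begin{proof}
Let $X=C_M(pL)$. If some crossing is resolved with $p\nmid s$, then the state space is contractible by Lemma \ref{lem-acyclic}. The other resolutions are the webs $p\Gamma$, where $\Gamma$ is a resolution of $L$. They lie in degree $p\,h(\Gamma)$, and their state spaces are split.

Let $\chi_m$ be the sum of the operators $\chi_m^\pm$ over all crossings, with the Koszul signs. By Lemma \ref{lem-chi}, the hypotheses of Lemma \ref{lem-exterior} hold. Proposition \ref{prop-webs} identifies $Y^h$ with the $h$th term of $C_N(L)$.

A term of $\omega=\chi_0\cdots\chi_{p-1}$ leads from one web $p\Gamma$ to another only if all $p$ factors act at the same crossing. It is then $\pm D_p^\pm=\pm\Theta D_1^\pm$. For odd $p$, its sign is the Koszul sign of $C_N(L)$ times a constant attached to the crossing. The constants are removed by rescaling the summands. For $p=2$ there are no signs. Hence $Y\cong C_N(L)$ as a complex.

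An element of bidegree $(h,j)$ in $C_N(L)$ has degree $j+h$ in its state space. Its image in $Y^h$ has degree $p^2(j+h)-ph$. The shift $q^{-p(p-1)h}$ of Lemma \ref{lem-exterior} turns this into $p^2j$.
\end{proof}

\subsection{A cyclic deformation}

\paragraph{The family.} Let $\tau$ have degree two. Define $C_\tau$ like $C_M(pL)$, but specialize the modules $\cF_M(\Gamma)[\tau]$ along
\[
R[\tau]\lra\Bbbk[\tau],\qquad X_{i,r}\longmapsto r\tau .
\]
This is a bounded complex of graded free $\Bbbk[\tau]$-modules of finite rank.

Let $g$ add $\tau$ to every variable $X_{i,r}$. It commutes with undecorated foams and translates decorations. So it preserves $\cF_M(\Gamma)[\tau]$ and commutes with the differential. The specialization is $g$-invariant, because translation permutes the values $r\tau$. Hence $g$ acts on $C_\tau$. We have $g^p=1$ and $g\equiv1$ modulo $\tau$. Therefore
\[
\dif_\tau=(g-1)/\tau
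\]
has degree $-2$ and $p$th power zero. At $\tau=0$, the pair $(C_\tau,\dif_\tau)$ is $(C_M(pL),\dif)$. Let $C_1$ denote the specialization at $\tau=1$.

\begin{lem}\label{lem-semicontinuity}
We have $b(C_M(pL))\geq b(C_1)$.
\end{lem}
\begin{proof}
Form the Tate complex of $(C_\tau,\dif_\tau)$. Its terms are free $\Bbbk[\tau]$-modules of finite rank, and its maps are homogeneous after suitable shifts. Their ranks at $\tau=1$ are thus the generic ranks, which are at least the ranks at $\tau=0$.
\end{proof}

\paragraph{Splitting the pigments.} Call the pigments $(1,r),\dots,(N,r)$ the $r$th \emph{cluster}. Set $Y_{i,r}=X_{i,r}-r$. Let $\cO\subset\KK$ be the ring of polynomials that are symmetric in each cluster, localized at the point $Y=0$. Then $R\subset\cO$, and the map from $R$ to the residue field of $\cO$ is the specialization defining $C_1$.

A coloring $c\in\Col_M(\Gamma)$ determines $\gl_N$ webs $\Gamma_r$, by counting the pigments of each cluster on each edge. It also determines colorings $c_r\in\Col_N(\Gamma_r)$. We call $(\Gamma_r)_r$ the \emph{type} of $c$.

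Let $\cG(\Gamma)\subset\KK^{\Col_M(\Gamma)}$ be the $\cO$-span of the functions that are supported on one type, and are given there by
\[
c\longmapsto\prod_r f_r(c_r)(Y_{1,r},\dots,Y_{N,r}),\qquad f_r\in\cF_N(\Gamma_r).
\]
If $\Gamma$ is a ladder, so is each $\Gamma_r$. In that case $\cG(\Gamma)$ is the direct sum, over all types, of the modules $\bigotimes_r\cF_N(\Gamma_r)$ with scalars extended to $\cO$.

A \emph{mixed resultant} is a function $c\mapsto\Res(A_r,B_{r'})$ with $r\neq r'$. Here $A$ and $B$ are the sets of pigments on two edges, or their complements, and a subscript denotes intersection with a cluster.

\begin{lem}\label{lem-split}
Multiplication by a mixed resultant is an automorphism of $\cG(\Gamma)$. If $\Gamma$ is a ladder, then $\cO\otimes_R\cF_M(\Gamma)=\cG(\Gamma)$.
\end{lem}
\begin{proof}
On each type, a mixed resultant is a sum of products of decorations of the $\Gamma_r$, with coefficients in $\cO$. So it preserves $\cG(\Gamma)$. It acts diagonally on $\KK^{\Col_M(\Gamma)}$, and its characteristic polynomial has coefficients in $\cO$. Its determinant is a product of differences $X_{i,r}-X_{j,r'}$ with $r\neq r'$, which is a unit of $\cO$. By the Cayley--Hamilton theorem, the inverse also preserves $\cG(\Gamma)$.

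Consider the component of an undecorated elementary foam between two types. If it is nonzero, it is a tensor product of elementary $\gl_N$ foams, composed with mixed resultants of the source or their inverses. Indeed, the only nontrivial weights are the factors
\[
\Res(A,B)^{\pm1}=\prod_r\Res(A_r,B_r)^{\pm1}\cdot\prod_{r\neq r'}\Res(A_r,B_{r'})^{\pm1}.
\]
A decoration is a sum of products of decorations in the clusters. Thus progressive foams preserve the modules $\cG$. Since $\mathbf 1\in\cG(1_\mu)$, we obtain $\cF_M(\Gamma)\subset\cG(\Gamma)$.

The same factorization, applied to $\Res(A_s,A_s^c)$, shows that $\tr_M$ maps $\cG(1_\mu)$ into $\cO$. Hence every functional $\tr_M\circ\, G$ maps $\cG(\Gamma)$ into $\cO$. For a ladder, these functionals span the lattice dual to $\cF_M(\Gamma)$. This gives the reverse inclusion.
\end{proof}

Apart from the group action, the decomposition in the next proof is of the kind established by Rose and Wedrich \cite{RoW}.

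\begin{prop}\label{prop-lower}
As a complex of $\Z/p$-modules, $C_1$ is the direct sum of $C_N(L)^{\otimes p}$, with its rotation action, and a complex of free modules. Consequently
\[
b(C_M(pL))\geq\dim\mH_N(L).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-split}, $C_1$ is the reduction of $\bigoplus_\Gamma\cG(\Gamma)$ modulo the maximal ideal of $\cO$. Here $\Gamma$ runs over the resolutions of $pL$. We describe the group action and the differential before reduction.

\emph{The action.} Let $\gamma$ be the automorphism of $\KK$ given by $X_{i,r}\mapsto X_{i,r-1}+1$. It sends $Y_{i,r}$ to $Y_{i,r-1}$, so it preserves $\cO$ and acts trivially on the residue field. Define
\[
(\tilde gf)(c)=\gamma\bigl(f(\sigma c)\bigr).
\]
For $f\in\cF_M(\Gamma)$, the value $f(\sigma c)$ is obtained from $f(c)$ by the substitution $X_{i,r}\mapsto X_{i,r+1}$. On such functions, $\tilde g$ therefore adds $1$ to every variable. So $\tilde g$ reduces to $g$. On the products spanning $\cG(\Gamma)$, it rotates the factors $f_r$.

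\emph{The free part.} Call an edge an \emph{arc} if it is not internal to a crossing. The differential does not change the pigments on arcs. Hence the complex is a direct sum, indexed by the numbers of pigments of each cluster on each arc. The operator $\tilde g$ permutes these summands. The only fixed index is the \emph{balanced} one, in which an arc labeled $pa$ has $a$ pigments from each cluster. The other summands form free orbits, and they reduce to a complex of free modules.

\emph{The balanced part.} At a crossing of $L$ with labels $(a,b)$, a balanced type is determined by the numbers $s_r=|S_r|$. Each ranges from $0$ to $\min(a,b)$. So the balanced types are the $p$-tuples of resolutions of $L$, and the balanced summand reduces to the underlying space of $C_N(L)^{\otimes p}$.

Define a function $\Omega$ on colorings as a product over the crossings. The factors at positive and negative crossings are, respectively,
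\[
\frac{\prod_{r\neq r'}\Res(A_r,K_{r'})}{\prod_{r<r'}\Res(K'_r,K'_{r'})}\qquad\text{and}\qquad\frac{1}{\prod_{r<r'}\Res(S_r,S_{r'})},
\]
where the clusters are ordered as $0,\dots,p-1$. By Lemma \ref{lem-split}, multiplication by $\Omega$ is an automorphism of each $\cG(\Gamma)$.

Suppose that the differential at one crossing moves a pigment of cluster $r$, and changes the coloring $c$ into $c'$. By \eqref{eqn-weights}, its weight is the $\gl_N$ weight in cluster $r$, multiplied by
\begin{equation}\label{eqn-mixed}
\varepsilon\,\frac{\Omega(c')}{\Omega(c)},\qquad
\varepsilon=
\begin{cases}
(-1)^{\sum_{r'>r}|K'_{r'}|}&\text{at a positive crossing},\\
(-1)^{\sum_{r'<r}|S_{r'}|}&\text{at a negative crossing}.
\end{cases}
\end{equation}
After conjugation by $\Omega$, the differential is therefore a signed sum of the $\gl_N$ differentials, one for each crossing and each cluster. Since $\tilde g\Omega=\pm\Omega$ on each type, $\tilde g$ becomes the rotation multiplied by a sign on each type.

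It remains to normalize these signs, and we may assume that $p$ is odd. The balanced types are the vertices of a rectangular grid. Its edges carry the signs $\varepsilon$, multiplied by the Koszul signs of the crossings. By \eqref{eqn-mixed}, every square anticommutes. The grid with its squares is simply connected, so rescaling the vertices by signs turns this assignment into that of $C_N(L)^{\otimes p}$.

The product $\varepsilon\,\Omega(c')/\Omega(c)$ is the mixed part of a weight, and so is invariant under rotation of the clusters. The Koszul signs of the crossings are invariant too. Hence the signed rotation $\tilde g$ is compatible with the edge signs. The usual rotation of $C_N(L)^{\otimes p}$ is also compatible with them. As the grid is connected, the two differ by one overall sign. Both have $p$th power $1$, so that sign is $+1$.

This proves the decomposition. The inequality follows from Lemmas \ref{lem-standard}(ii) and \ref{lem-semicontinuity}.
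\end{proof}

\subsection{Link homology at a root of unity}

\begin{thm}\label{thm-main}
Let $p$ be any prime and let $N\geq1$.
\begin{enumerate}
\item[(i)] If a link has a component whose color is prime to $p$, then its $\gl_{pN}$ complex is zero in $\cS$.
\item[(ii)] For every link $L$ with colors in $\{1,\dots,N\}$, there is an isomorphism in $\cS$
\[
C_{pN}(pL)\;\cong\;\bigoplus_{h,j}t^hq^{p^2j}\,\mH_N^{h,j}(L).
\]
In particular, $b(C_{pN}(pL))=\dim_\Bbbk\mH_N(L)$.
\end{enumerate}
\end{thm}
\begin{proof}
In (i), every term of the complex is contractible, by Lemma \ref{lem-acyclic}. Part (ii) follows from Propositions \ref{prop-upper} and \ref{prop-lower}.
\end{proof}

\begin{cor}\label{cor-unknot}
Fix a prime $p$, and let $L$ be a knot colored by $1$. Then $b(C_{2p}(pL))\geq2$, with equality if and only if $L$ is the unknot.
\end{cor}
\begin{proof}
Up to regrading and mirror image, $\mH_2(L)$ is Khovanov homology over $\Bbbk$ (see \cite{BHPW}). So $b(C_{2p}(pL))=\dim\Kh(L;\Bbbk)$, which is $2$ for the unknot. In general it is at least $\dim\Kh(L;\mathbb{Q})$. By Lee \cite{Lee}, rational Khovanov homology has dimension at least $2$ in cohomological degree zero.

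Suppose that equality holds. Then $\Kh(L;\mathbb{Q})$ has dimension $2$ and lies in degree zero. Consider the long exact sequence relating it to two copies of the reduced homology. It shows that $\Kh(L;\mathbb{Q})$ is nonzero in both the lowest and the highest cohomological degree of the reduced homology. Hence the reduced homology lies in degree zero and has dimension one. By Kronheimer and Mrowka \cite{KM}, $L$ is the unknot.
\end{proof}

\begin{cor}
The operator $\dif$ makes the colored $\gl_{pN}$ homology of a link into a free $\Bbbk[\dif]/(\dif^p)$-module if and only if some color is prime to $p$. On $\mH_{pN}(pL)$ it has at least $\dim\mH_N(L)$ Jordan blocks of size less than $p$.
\end{cor}
\begin{proof}
The decoration $e_1$ on an arc commutes with the differential. So, if a color is prime to $p$, Lemma \ref{lem-standard}(i) applies to the homology. For any bounded complex $X$, the filtration by canonical truncations gives $b(X)\leq\sum_k b(\mH^k(X))$. Now use Theorem \ref{thm-main}(ii). The group $\mH_N(L)$ is nonzero, since its Euler characteristic at $q=1$ is $\pm\prod_i\binom{N}{a_i}$, where the $a_i$ are the colors.
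\end{proof}

\begin{rem}
In the Grothendieck ring of $\cS$ we have $q^{2p}=1$. The exponents of the colored $\gl_N$ polynomial of $L$ all have the same parity. By Theorem \ref{thm-main}, the class of $C_{pN}(pL)$ is therefore a unit times $\prod_i\binom{N}{a_i}$. For the unknot, this is the $q$-Lucas congruence for Gaussian binomial coefficients. In general, it says that the polynomial invariant does not see how strands of color $pa$ are knotted or linked. The Theorem shows that the categorified invariant does see this.
\end{rem}

\begin{rem}\label{rmk-raising}
The proof uses translations in two ways: they commute with all undecorated foams, and they deform to an action of $\Z/p$. The raising operator $\sum_ix_i^2\,\dif/\dif x_i$ must be twisted before it commutes with the differential of a crossing \cite{QRSW2}, so the argument does not apply to it as it stands. We leave that case open. We also leave open whether the isomorphism of Theorem \ref{thm-main} can be chosen compatibly with link cobordisms.
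\end{rem}

\end{document}
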